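# Rate Splitting for Product Sources: A Dimension-Free Converse with Application to Key Generation Above Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Cuff and Verdú proved that rate splitting attains the one-way key capacity of a product source. We prove a one-shot version of their theorem, valid at every level of error. If a key of $k$ nats is made with a public message of $w$ nats and has fidelity $F$ to an ideal key, then $(k,w)$ lies within $13\sqrt{c(k+w)\log(1/F)}$ of the rate-splitting region in each coordinate. Here $c$ depends only on the smallest nonzero conditional probability in a factor. The number of factors does not enter, the eavesdropper need not be degraded, and the remainder is optimal up to the constant 13. For Gaussian factors the remainder is $7\sqrt{(k+w)\log(1/F)}$, whatever the correlations. An exponential strong converse follows, and it survives sublinear feedback. When the receiver and the eavesdropper see the sender's source through independent channels, the receiver's having full support, we find the exact strong converse exponent near capacity and show that rate splitting attains it. Farther from capacity, rate splitting can be strictly suboptimal.

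## I. Introduction

Terminals A and B observe $X$ and $Y$, an eavesdropper observes $Z$, and A sends one public message to B. The terminals want a common key about which the eavesdropper knows almost nothing. Csiszár and Narayan [1] found the largest key rate $R(r)$ attainable with communication rate $r$. Liu, Cuff and Verdú [2] studied *product sources*, that is, vectors of length $L$ with

$$P_{\mathbf{XY}}=\prod_{i=1}^L P_{X_iY_i},\qquad P_{\mathbf{XZ}}=\prod_{i=1}^L P_{X_iZ_i}.\tag{1}$$

Their main theorem [2, Theorem 1] says that $R(r)$ then equals

$$\bar R(r):=\max\Big\{\sum_i R_i(r_i):\ r_i\ge0,\ \sum_i r_i\le r\Big\},\tag{2}$$

where $R_i$ belongs to the $i$-th factor. For Gaussian factors, (2) becomes their water-filling formula.

This theorem concerns a fixed source, repeated many times, with vanishing error and leakage. It does not say what joint processing of the factors can gain at finite length, with a short message, or with a large error. We bound all these gains at once. Every scheme with key length $k$, message length $w$ and fidelity $F$ satisfies

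$$k\le\bar R(w+\xi)+\xi,\qquad \xi=O\big(\sqrt{(k+w)\log(1/F)}\big),$$

with an explicit constant that does not depend on $L$. Taking many samples and $F\to1$ recovers (2) for finite and Gaussian sources. In fact (2) remains the limit unless $F$ is exponentially small.

The closest earlier converses drop the eavesdropper's observation or the limit on communication. Hayashi, Tyagi and Watanabe [4] found the second-order key length of degraded sources under unlimited interaction. Tyagi and Watanabe [5] proved strong converses for rate-limited key agreement with constant $Z$, and for the general wiretap channel. Strong converses for common randomness also appear in [6]. Bounds independent of the number of samples were obtained in [7], [8]. They assume constant $Z$ and concern the yield per communicated bit, not the whole tradeoff. For private communication over quantum channels, an exponential strong converse in fidelity and its exact exponent were recently given in [9], [10]. We know of no earlier square-root converse, or exact exponent, for rate-limited key generation against a non-degraded eavesdropper.

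Since $F$ decays exponentially above capacity, one can ask whether rate splitting also attains the best exponent. We prove that it does near the boundary of the capacity region, when $Y-X-Z$ is a Markov chain and B's channel has full support. We also show that the statement for all rates is false, even without an eavesdropper's observation.

Our proofs use the change of measure of Gu and Effros [13] and the soft Markov constraints of Oohama [14], as developed in [5]. Takeuchi and Watanabe [11] and Watanabe [12] showed that these tools give exact exponents in source coding with side information. The main new ingredient is Lemma 2, which extends the splitting lemma of [2, Appendix A] to arbitrary changed measures without loss. The technique of Lemma 3, differentiating an entropy along a great circle, appears in [15]. The Gaussian proof borrows the use of reverse hypercontractivity from [16] and of transportation inequalities from [17]. The coding scheme follows the random binning method of [18].

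*Organization.* Section II sets up the problem and Section III states the results. Section IV proves the one-shot converse for finite sources, and Section V treats the exponent. Section VI lists what remains open. The appendices contain the supporting lemmas, the Gaussian case and the counterexample.

## II. Preliminaries

### A. One-Way Key Generation and the Fidelity of a Key

Logarithms are natural and $t^+=\max\{t,0\}$. A *scheme* for $P_{XYZ}$ consists of finite sets $\mathcal K,\mathcal W$, an encoder $P_{KW|X}$ and a decoder $P_{\hat K|WY}$, both possibly stochastic. A block of samples is regarded as one source. Put

$$k=\log|\mathcal K|,\qquad w=\log|\mathcal W|,\qquad \ell=k+w.$$

In an ideal outcome, $K=\hat K$ is uniform and independent of $(W,Z)$, whose law $\sigma$ is arbitrary. The *fidelity* of the scheme is

$$F=\max_\sigma\Big(\sum_{j,m,z}\sqrt{P_{K\hat KWZ}(j,j,m,z)\frac{\sigma(m,z)}{|\mathcal K|}}\Big)^2
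=\frac1{|\mathcal K|}\sum_{m,z}\Big(\sum_j\sqrt{P_{K\hat KWZ}(j,j,m,z)}\Big)^2.\tag{3}$$

The second form follows from Cauchy–Schwarz. For continuous $Z$, use densities and integrate over $z$. We assume $F>0$ and write $f=\log(1/F)$. Fidelities multiply when schemes are run separately on independent sources.

Let $\epsilon=\mathbb P[K\ne\hat K]$, and let $\delta$ be the total variation distance between $P_{KWZ}$ and $\mathrm{Unif}(\mathcal K)\times P_{WZ}$. Taking $\sigma=P_{WZ}$ and using $\sqrt{ab}\ge\min\{a,b\}$ gives

$$\sqrt F\ge1-\epsilon-\delta.\tag{4}$$

The function $R(r)$ is defined in [2] by requiring $\epsilon\to0$ and $k-H(K|W,Z)\to0$. By Pinsker's inequality and (4), these conditions force $F\to1$.

**Fact 1** ([1]). For a finite source, $R(r)$ is the maximum of $I(V;Y|U)-I(V;Z|U)$ over $(U,V)-X-(Y,Z)$ with $I(U,V;X)-I(U,V;Y)\le r$. It is bounded, continuous, concave and nondecreasing on $[0,\infty)$.

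### B. Product Sources

We assume only (1), so $\mathbf Y$ and $\mathbf Z$ may be coupled arbitrarily given $\mathbf X$. In a *Gaussian* product source, after scaling,

$$Y_i=\sqrt{a_i}X_i+N_i,\qquad Z_i=\sqrt{b_i}X_i+N_i',\qquad 0\le a_i,b_i<\infty.$$

Here $\mathbf X,\mathbf N,\mathbf N'$ are standard Gaussian vectors, and each noise vector is independent of $\mathbf X$. By [3],

$$R_i(r)=G(\gamma_i,r)-r,\quad G(\gamma,r)=\tfrac12\log\big(1+\gamma(e^{2r}-1)\big),\quad \gamma_i=\max\Big\{1,\frac{1+a_i}{1+b_i}\Big\}.\tag{5}$$

### C. Test Laws

For a law $Q_{UVXYZ}$ with $U,V$ finite, set

$$D_X=D(Q_X\|P_X),\quad D_Y=D(Q_{Y|XUV}\|P_{Y|X}|Q_{XUV}),\quad D_Z=D(Q_{Z|XUV}\|P_{Z|X}|Q_{XUV}).$$

We call $Q$ a *test law* if its *cost* $\Delta=D_X+D_Y+D_Z$ is finite. No Markov chain is imposed. With all informations computed under $Q$, define

$$\begin{aligned}
\kappa&=I(V;Y|U)-I(V;Z|U),&\rho_0&=I(U;X)-I(U;Y),\\
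\rho&=I(U,V;X)-I(U,V;Y),&\rho'&=I(U,V;X)-I(U,V;Z).
\end{aligned}$$

These quantities depend only on $Q_{UVXY}$ and $Q_{UVXZ}$. We may therefore always recouple $Y$ and $Z$ so that $Y-(X,U,V)-Z$. Since $I(U,V;Y|X)\le D_Y$, and likewise for $Z$,

$$\rho\ge-\Delta,\qquad\rho'\ge-\Delta,\qquad\rho_0\le\rho+\Delta.\tag{6}$$

## III. Main Results

### A. One-Shot Rate Splitting

**Theorem 1.** *Consider a finite product source. Let $p$ be the smallest nonzero value of any $P_{X_i|Y_i}$ or $P_{X_i|Z_i}$, and let $c=2+\log(1/p)$. Every scheme satisfies*

$$k\le\bar R(w+\xi)+\xi\tag{7}$$

*with $\xi=13\sqrt{c\,(k+w)f}$.*

**Theorem 2.** *For a Gaussian product source, every scheme satisfies (7) with $\xi=7\sqrt{(k+w)f}$.*

The proofs are in Section IV and Appendix C.

**Example 1 (Optimality of the remainder).** Let $Z_i$ be constant. Let $X_i=Y_i$ be $0$ with probability $1/2$ and otherwise uniform on $\{1,\dots,q\}$. Then $c=2+\log 2q$ and $\bar R\equiv\frac L2\log4q$.

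Fix $\tau>0$, and let $\pi$ be the probability that at least $j=\lceil(L+\tau\sqrt L)/2\rceil$ symbols are nonzero. On that event, let the key consist of their positions and the first $j$ of their values. It is then uniform on $\pi2^Lq^j$ values. Off that event, choose the key arbitrarily. Thus $w=0$, $F\ge\pi$, and $k-\bar R=(j-L/2)\log q+\log\pi$. The central limit theorem gives

$$\liminf_{L\to\infty}\frac{k-\bar R}{\sqrt{ckf}}\ge\frac{\tau\log q}{\sqrt{2c\,\log(4q)\,\log(1/\mathbb P[N>\tau])}},$$

where $N$ is standard Gaussian. The right side tends to $1$ as $q,\tau\to\infty$. So Theorem 1 fails if 13 is replaced by a number below 1, and it does so with $c$, $k$ and $f$ all arbitrarily large.

*Remark 1.* Some restriction on the source is needed. Let $X$ be uniform on $[0,1]$, let $Y$ be $X$ erased with probability $1/2$, and let $Z$ be constant. Then $R(r)=r$. Yet the leading digits of one sample form an arbitrarily long key with $w=0$ and $F\ge1/2$.

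### B. Strong Converse, Key per Bit and Feedback

In this part the product source is finite or Gaussian.

**Corollary 1.** *Consider schemes for $n$ independent samples with $w\le nr$. If $k\ge nR$ with $R>\bar R(r)$, then $F\le e^{-\alpha n}$ for some $\alpha>0$ independent of $n$ and of the scheme. If instead $r>0$ and $\epsilon+\delta$ is bounded away from $1$ from below, then $k\le n\bar R(r)+O(\sqrt n)$.*

*Proof.* The samples form a product source with the same $c$. By concavity, its function (2) is $w\mapsto n\bar R(w/n)$. Suppose $f\le\alpha n$ with $\alpha\le1$. Since $\bar R$ is bounded, (7) gives $k=O(n)$, so $\xi/n=O(\sqrt\alpha)$. For small $\alpha$, continuity of $\bar R$ then contradicts $k\ge nR$. For the second claim, $f=O(1)$ by (4), and $\bar R$ is Lipschitz on $[r,\infty)$. ∎

**Corollary 2.** *If $\eta=\max_i\sup_{r>0}R_i(r)/r$ is finite, then $k\le\eta w+O(\sqrt{wf}+f)$, however many samples are used. The implied constant depends only on $\eta$ and, for finite sources, on $c$.*

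*Proof.* By (7), $k\le\eta w+(1+\eta)\xi$. Solve this quadratic inequality in $\sqrt{k+w}$. ∎

This is a strong converse for the secret key per bit of communication studied in [2].

**Corollary 3.** *Allow any finite number of rounds, each with a prescribed message alphabet. Let $W\in\mathcal W$ collect A's messages and $W'\in\mathcal W'$ collect B's, and define $F$ with $(W,W')$ in place of $W$. Then Theorems 1 and 2 hold with $f+\log|\mathcal W'|$ in place of $f$. In particular, $o(n)$ nats of feedback do not increase the capacity (2).*

*Proof.* Some value $m'$ of $W'$ contributes at least $F/|\mathcal W'|$ to the last expression in (3). Given $(x,y)$, the probability of $(K,\hat K,W,W')=(j,j',m,m')$ factors as $a(j,m|x)b(j'|m,y)$, where $a$ is the product of A's kernels and $b$ is the product of B's. We have $\sum_{j,m}a=1$ and $\sum_{j'}b\le1$. Use $a$ as an encoder and complete $b$ to a decoder. This one-way scheme has fidelity at least $F/|\mathcal W'|$. ∎

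### C. Rate Splitting Above Capacity

All sources in this part are finite. For $R,r\ge0$, let $E(R,r)$ be the infimum of $\limsup f_n/n$ over sequences of schemes for $n$ samples with $\liminf k_n/n\ge R$ and $\limsup w_n/n\le r$. Define

$$E^*(R,r)=\min_Q\big[\Delta+\max\{0,\ R-\kappa,\ \rho-r\}\big],\tag{8}$$

where $Q$ ranges over test laws. We show in Section V that $|\mathcal U|,|\mathcal V|\le|\mathcal X||\mathcal Y||\mathcal Z|+3$ suffices.

**Theorem 3.**

1. *Every scheme for $n$ samples has $f\ge\frac n2E^*(k/n,w/n)$. If $Y-X-Z$, then $f\ge nE^*(k/n,w/n)$.*
2. *If $Y-X-Z$, then $E^*\le E\le2E^*$ at all rates, and $E=E^*$ whenever $Z$ is constant or $r\ge\log|\mathcal X|$.*

*Remark 2.* Unlike the capacity, the exponent depends on how $Y$ and $Z$ are coupled. If $Y=Z$, then Cauchy–Schwarz in (3) gives $F\le1/|\mathcal K|$, so $E(R,r)\ge R$. But for a noisy binary symmetric pair $(X,Y)$, taking $V=X$ and slightly lowering B's crossover probability gives $E^*(R,\log2)=O(R^2)$. So the Markov hypothesis in part 2 cannot simply be dropped.

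For independent factors with exponents $E_i$, separate schemes attain

$$E_{\rm split}(R,r)=\inf\Big\{\sum_iE_i(s_i,r_i):\ s_i,r_i\ge0,\ \sum_is_i\ge R,\ \sum_ir_i\le r\Big\}.$$

By (2) and Corollary 1, $E$ and $E_{\rm split}$ vanish on the same set. They also agree just outside it.

**Theorem 4.** *Let $P_{\mathbf{XYZ}}=\prod_iP_{X_i}P_{Y_i|X_i}P_{Z_i|X_i}$, with every entry of every $P_{Y_i|X_i}$ positive. Suppose $R_0=\bar R(r_0)>0$. Then, in a neighborhood of $(R_0,r_0)$,*

$$E(R,r)=E^*(R,r)=E_{\rm split}(R,r).$$

The restriction to a neighborhood cannot be removed.

**Theorem 5.** *Let $X_1$ be a uniform bit and let $Y_1$ be $X_1$ erased with probability $1/2$. Let $(Y_2,X_2)$ be an independent copy of $(X_1,Y_1)$, and let $\mathbf Z$ be constant. At $R=\frac53\log2$,*

$$E(R,0)\le R-2\log\tfrac32<E_{\rm split}(R,0).$$

*The gap persists at small $r>0$ for some nearby sources that satisfy the hypotheses of Theorem 4.*

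## IV. Converse for One-Shot Key Generation

We first express $f$ through entropies. For probability measures $\alpha,\beta$,

$$-2\log\sum\sqrt{\alpha\beta}=\min_Q[D(Q\|\alpha)+D(Q\|\beta)],$$

with the minimum at $Q\propto\sqrt{\alpha\beta}$. Apply this in (3) and minimize over $\sigma$, for which the best choice is $Q_{WZ}$. With $P$ the law induced by the scheme, we get

$$f=\min_{Q:\,K=\hat K}\big[D(Q\|P)+k-H_Q(K|W,Z)\big].\tag{9}$$

Here $Q$ may be taken to include $(X,Y)$. Extending $Q$ cannot decrease $D(Q\|P)$, and extending it by $P_{XY|K\hat KWZ}$ leaves it unchanged. By the chain rule, with conditional divergences averaged over $Q$,

$$D(Q\|P)=D(Q_X\|P_X)+D(Q_{KW|X}\|P_{KW|X})+D(Q_{YZ|XKW}\|P_{YZ|X})+\mathbb E_Q\log\frac1{P_{\hat K|WY}(K|W,Y)}.\tag{10}$$

**Lemma 1.** *For every scheme there are a test law with $(U,V)=(W,K)$ and a number $g\ge0$ such that*

$$\kappa=k-g,\qquad\rho\le w+g,\qquad\max\{\rho,\rho'\}\le\ell,\qquad D_X+\max\{D_Y,D_Z\}+g\le f.$$

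*In particular $\Delta+2g\le2f$. If $Y-X-Z$ under $P$, then $\Delta+g\le f$.*

*Proof.* Take the minimizer in (9) and put $g=H(K|W,Y)+k-H(K|W,Z)$. Then $\kappa=k-g$, and $\rho\le H(K,W|Y)\le w+g$. Both $\rho$ and $\rho'$ are at most $H(K,W)\le\ell$. The last term of (10) is at least $H(K|W,Y)$. The third is at least $\max\{D_Y,D_Z\}$ by data processing, and at least $D_Y+D_Z$ if $P_{YZ|X}=P_{Y|X}P_{Z|X}$. ∎

The next lemma splits a test law among the factors. Splitting may increase the communication, but by no more than it decreases the cost.

**Lemma 2.** *For every test law of a finite product source there are test laws of the factors with*

$$\sum_i\kappa_i=\kappa,\qquad\sum_i\Delta_i\le\Delta,\qquad\sum_i(\rho_i+\Delta_i)\le\rho+\Delta,\qquad\sum_i(\rho_i'+\Delta_i)\le\rho'+\Delta.$$

*Proof.* See Appendix A. ∎

It remains to pass from a test law back to the true source. The error must be controlled by the size of the informations involved, or it would grow with $L$.

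**Lemma 3.** *Let $\pi(a|s)$ be a kernel between finite sets whose nonzero entries are at least $p$. For laws $\nu_{SA}$ supported on $\{\pi>0\}$, put $J(\nu)=D(\nu_{A|S}\|\pi|\nu_S)$. Then*

$$\big|\sqrt{J(\nu_1)}-\sqrt{J(\nu_0)}\big|\le\sqrt{\big(2+\log(1/p)\big)D(\nu_1\|\nu_0)}.$$

*Proof.* See Appendix B. ∎

**Lemma 4.** *For a test law of one factor in Theorem 1, let*

$$\zeta=2\sqrt{c\Delta(\rho+\Delta)}+(c+1)\Delta,$$

*and define $\zeta'$ likewise with $\rho'$. Then $\kappa\le R(\rho+\zeta)+2\zeta+2\zeta'$, where $R$ belongs to that factor.*

*Proof.* Let $\bar Q=P_XQ_{UV|X}P_{YZ|X}$, with $Q_{UV|X}$ defined arbitrarily where $Q_X=0$. For $T=U$ or $T=(U,V)$, let $J_T$ be the functional of Lemma 3 with $S=(T,Y)$, $A=X$ and $\pi=P_{X|Y}$.

Under $\bar Q$ we have $J_T=I(T;X)-I(T;Y)$. Under $Q$,

$$J_T(Q)=I(T;X)-I(T;Y)+\big[I(T;Y|X)+D(Q_{X|Y}\|P_{X|Y}|Q_Y)\big].$$

The bracket lies between $0$ and $I(T;Y|X)+D(Q_{XY}\|P_{XY})=D(Q_{TXY}\|\bar Q_{TXY})\le\Delta$. Hence $J_U(Q)\le J_{UV}(Q)\le\rho+\Delta$, and Lemma 3 gives

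$$|J_T(\bar Q)-J_T(Q)|\le2\sqrt{c\Delta(\rho+\Delta)}+c\Delta.$$

So passing from $Q$ to $\bar Q$ changes $I(T;X)-I(T;Y)$ by at most $\zeta$. In the same way, it changes $I(T;X)-I(T;Z)$ by at most $\zeta'$. Since

$$\kappa=\rho'-\rho+\rho_0-[I(U;X)-I(U;Z)],$$

it changes $\kappa$ by at most $2\zeta+2\zeta'$. Now apply Fact 1 to $\bar Q$. ∎

*Proof of Theorem 1.* Lemmas 1 and 2 give test laws of the factors with

$$\sum_i\kappa_i\ge k-f,\qquad\sum_i\rho_i\le w+2f,\qquad\sum_i\Delta_i\le2f.$$

Both $\sum_i(\rho_i+\Delta_i)$ and $\sum_i(\rho'_i+\Delta_i)$ are at most $\ell+2f$. By Cauchy–Schwarz, $\sum_i\zeta_i$ and $\sum_i\zeta_i'$ are at most

$$\bar\zeta=2\sqrt{2cf(\ell+2f)}+2(c+1)f.$$

Summing Lemma 4 over the factors yields

$$k\le\bar R(w+2f+\bar\zeta)+f+4\bar\zeta.$$

Put $x=\sqrt{c\ell f}$. If $13x\ge\ell$, then (7) is trivial. Otherwise $cf\le x/13\le\ell/169$. Since $c\ge2$, we obtain $f\le x/26$ and

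$$\bar\zeta\le\big(2\sqrt{340/169}+3/13\big)x\le3.07x.$$

Thus $2f+\bar\zeta$ and $f+4\bar\zeta$ are both at most $13x$. ∎

## V. The Exponent and Proofs of Theorems 3 and 4

Let $\mathcal S$ be the set of triples $(\kappa,\rho,\Delta)$ of test laws. Once $Q_{XYZ}$ is fixed, each coordinate is a constant plus an average over $u$ of a function of $Q_{VXYZ|U=u}$. Carathéodory's theorem therefore reduces $U$ to $|\mathcal X||\mathcal Y||\mathcal Z|+3$ values. The same argument, preserving $Q_{XYZ|U=u}$, then reduces $V$ for each $u$. Hence $\mathcal S$ is compact.

On the triangle $\Lambda=\{\lambda,\mu\ge0,\ \lambda+\mu\le1\}$, define

$$\Phi(\lambda,\mu)=\max_{\mathcal S}(\lambda\kappa-\mu\rho-\Delta)\ge0.$$

**Lemma 5.** *For a product source, $\Phi=\sum_i\Phi_i$. For every source,*

$$E^*(R,r)=\max_\Lambda\,[\lambda R-\mu r-\Phi(\lambda,\mu)].\tag{11}$$

*Proof.* Write the objective of $\Phi$ as $\lambda\kappa-\mu(\rho+\Delta)-(1-\mu)\Delta$. Lemma 2 gives $\Phi\le\sum_i\Phi_i$, and products of test laws give the reverse inequality.

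Next, mix finitely many test laws and append the mixing index $I_0$ to $U$. Compared with their averages, $\kappa$ is unchanged, $\Delta$ falls by $I(I_0;X)$, and $\rho$ rises by at most $I(I_0;X)$. So the minimum in (8) is unchanged if it is taken over the convex hull of $\mathcal S$. The maximum inside (8) equals $\max_\Lambda[\lambda(R-\kappa)+\mu(\rho-r)]$, and the minimax theorem gives (11). ∎

**Lemma 6.** *Suppose $Y-X-Z$. Take a test law and $g_1,g_2\ge0$. If $0\le R\le\kappa+g_2$ and $r\ge\max\{0,\rho_0-g_1,\rho-g_1-g_2\}$, then $E(R,r)\le\Delta+g_1+g_2$.*

*Proof.* Recouple $Q$ so that $Y-(X,U,V)-Z$. Appending independent uniform variables to $U$ and $V$ does not change $\kappa,\rho,\rho_0$ or $\Delta$. We may thus assume that

$$t_1=H(U|Y)-g_1\ge0,\qquad t_2=H(V|U,Y)-g_2\ge0.$$

Put $s_1=\min\{t_1,H(U|X)\}$ and $s_2=\min\{t_2,H(U,V|X)-s_1\}$.

Draw $n$ samples from $Q$. A *hash of rate $t$* is a uniformly random function into a set of size $\lceil e^{nt}\rceil$. Take the following independent hashes:

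- $S_1,W_1$ of $U^n$, with rates $s_1$ and $t_1-s_1$;
- $S_2,W_2,K$ of $(U^n,V^n)$, with rates $s_2$, $t_2-s_2$ and $R$.

Let $S=(S_1,S_2)$ and $W=(W_1,W_2)$. The rate of $W$ is

$$t_1+t_2-s_1-s_2=\max\{0,\rho_0-g_1,\rho-g_1-g_2\}\le r.$$

Note also that $R+t_2\le H(V|U,Z)$. By Lemma 7 in Appendix E, on average over the hashes and up to $o(n)$,

$$\begin{gathered}
H(S_1|X^n)\ge ns_1,\qquad H(S_2|X^n,S_1)\ge ns_2,\\
H(S_1,W_1|Y^n)\ge nt_1,\qquad H(S_2,W_2|U^n,Y^n)\ge nt_2,\\
H(K|U^n,Z^n,S_2,W_2)\ge nR.
\end{gathered}$$

The three lines give, respectively,

$$I(S;X^n)=o(n),\quad H(K|W,S,Y^n)\le n(g_1+g_2)+o(n),\quad k-H(K|W,S,Z^n)=o(n).$$

Fix the hashes and a value $s$ of $S$, and let $Q^s$ be the conditional law. On the true source, use the encoder $Q^s_{KW|X^n}$ and the decoder $Q^s_{K|WY^n}$, completed arbitrarily where undefined. Insert $Q^s$ into (9). The second term of (10) vanishes. By convexity, the average of the third over $s$ is at most $n(D_Y+D_Z)$. So the average of $f$ over $s$ is at most

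$$nD_X+I(S;X^n)+n(D_Y+D_Z)+H(K|W,S,Y^n)+k-H(K|W,S,Z^n).$$

Hence some hashes and some $s$ give $f\le n(\Delta+g_1+g_2)+o(n)$. ∎

*Proof of Theorem 3.* By Lemma 5, the function (8) for $n$ samples, evaluated at $(k,w)$, is $nE^*(k/n,w/n)$. The test law of Lemma 1 shows that it is at most $\Delta+g$. This proves part 1 and the bound $E\ge E^*$ in part 2.

Now take a minimizer in (8), and let $g_2=\max\{0,R-\kappa,\rho-r\}$. By (6), Lemma 6 applies with $g_1=g_2+\Delta$, which gives $E\le2E^*$. If $\rho_0\le r$, it applies with $g_1=0$ and gives $E\le E^*$. This condition is automatic when $r\ge\log|\mathcal X|$. When $Z$ is constant, move $U$ into $V$. This makes $\rho_0=0$, preserves $\rho$ and $\Delta$, and does not decrease $\kappa$. ∎

*Proof of Theorem 4.* We know that $E^*\le E\le E_{\rm split}$, so it suffices to prove $E_{\rm split}\le E^*$.

*Step 1: all maximizers in (11) tend to $(0,0)$ as $(R,r)\to(R_0,r_0)$.* Otherwise, by compactness and continuity, some $(\lambda,\mu)\ne(0,0)$ is a maximizer at $(R_0,r_0)$. Fact 1 provides a test law $Q$ of the product source with $\Delta=0$, $\kappa=R_0$ and $\rho\le r_0$. Thus $E^*(R_0,r_0)=0$, so $\Phi(\lambda,\mu)=\lambda R_0-\mu r_0$, and $Q$ attains $\Phi(\lambda,\mu)$.

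For $(x,u,v)$ of positive probability, vary $Q_{Y|X=x,U=u,V=v}$ about the interior point $P_{Y|X=x}$. The cost is stationary there. The first-order condition says that

$$(\lambda+\mu)\log Q(y|u,v)-\lambda\log Q(y|u)-\mu\log Q(y)$$

is constant in $y$. Hence $Q(y|u,v)$ does not depend on $v$. This gives $\kappa\le I(V;Y|U)=0$, a contradiction.

*Step 2: for small $(\lambda,\mu)$, every test law attaining $\Phi_i$ has $\rho\ge\max\{0,\rho_0\}$.* Let $p_0$ be the least entry of the factor's channel $P_{Y|X}$, and let $c_0=2+\log(1/p_0)$. Apply Lemma 3 to $Q_{UVY}$ and the corresponding marginal of $Q'=Q_{UVX}P_{Y|X}$, with $S=(U,V)$, $A=Y$ and $\pi=Q'_{Y|U}\ge p_0$.

We have $I_Q(V;Y|U)\le J(Q)$. Also $J(Q')=I_{Q'}(V;Y|U)\le(1-p_0)I(V;X|U)$, because $P_{Y|X}$ is a degraded version of the channel that erases with probability $p_0$. So, under $Q$,

$$\sqrt{I(V;Y|U)}\le\sqrt{(1-p_0)I(V;X|U)}+\sqrt{c_0\Delta}.$$

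If $\rho<\rho_0$, then $I(V;X|U)<I(V;Y|U)$, and we obtain $0<I(V;Y|U)\le M\Delta$ with $M=4c_0/p_0^2$. If $\rho<0$, the same argument with $U$ moved into $V$ gives $0<I(U,V;Y)\le M\Delta$. In both cases $\Delta>0$ and $\kappa\le M\Delta$. By (6),

$$\lambda\kappa-\mu\rho-\Delta\le(M\lambda+\mu-1)\Delta,$$

which is negative for small $(\lambda,\mu)$. Such a law cannot attain $\Phi_i\ge0$.

*Step 3: separate schemes.* By Lemma 5, $E^*(R,r)$ is the saddle value of

$$\sum_i\Delta_i+\lambda\Big(R-\sum_i\kappa_i\Big)+\mu\Big(\sum_i\rho_i-r\Big),$$

minimized over $(\kappa_i,\rho_i,\Delta_i)\in\operatorname{conv}\mathcal S_i$ and maximized over $\Lambda$. Take a saddle point. Near $(R_0,r_0)$, Step 1 shows that Step 2 applies and that $\lambda+\mu<1$. The latter forces $\sum_i\kappa_i\ge R$, $\sum_i\rho_i\le r$ and $\sum_i\Delta_i=E^*(R,r)$.

Each triple is a convex combination of triples attaining $\Phi_i$. For each of those, Step 2 and Lemma 6 with $g_1=g_2=0$ give $E_i(\kappa^+,\rho)\le\Delta$, the case $\kappa<0$ being trivial. Time sharing gives $E_i(\kappa_i^+,\rho_i)\le\Delta_i$ with $\rho_i\ge0$. Summing over $i$ finishes the proof. ∎

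## VI. Discussion

Lemma 5 shows that the dual function $\Phi$ is additive on all of $\Lambda$, yet rate splitting fails in Theorem 5. The reason is that $\rho$ can be negative for a test law. When A succeeds in guessing part of B's observation, the guess can itself carry information to B. Another factor can use this in place of public communication, which separate schemes cannot do. Step 2 above shows that such guessing is too expensive near capacity.

We have not determined the exponent in every case. For $Y-X-Z$ with nonconstant $Z$ and limited communication, it is known only within a factor of two outside the range of Theorem 4. For other couplings we prove only a lower bound. The best constant in Theorem 1 lies between 1 and 13. Sources with memory, including the stationary Gaussian processes of [2], are not treated here.

## Appendix A: Proof of Lemma 2

By induction it suffices to take $L=2$. Write $T=(U,V)$ and recouple $Q$ so that $\mathbf Y-(\mathbf X,T)-\mathbf Z$. As in [2], use the auxiliaries

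$$U_1=(U,Z_2),\qquad U_2=(U,Y_1),\qquad V_1=V_2=V.$$

The key terms telescope:

$$\kappa_1+\kappa_2=[H(V|U,Z_1,Z_2)-H(V|U,Y_1,Z_2)]+[H(V|U,Y_1,Z_2)-H(V|U,Y_1,Y_2)]=\kappa.$$

Write each divergence in the costs as a cross entropy minus an entropy. By (1), the cross entropies cancel in $\Delta-\Delta_1-\Delta_2$. The $D_X$ terms leave $I(X_1;X_2)$. Since $H(Y_1|\mathbf X,T)=H(Y_1|\mathbf X,Z_2,T)$, the $D_Y$ terms leave

$$H(Y_1|X_1,Z_2,T)+H(Y_2|X_2,Y_1,T)-H(\mathbf Y|\mathbf X,T)=\alpha+I(Y_2;X_1|X_2,Y_1,T),$$

where $\alpha=I(Y_1;X_2|X_1,Z_2,T)$. Symmetrically, the $D_Z$ terms leave at least $\beta=I(Z_2;X_1|X_2,Y_1,T)$. Thus

$$\Delta-\Delta_1-\Delta_2\ge I(X_1;X_2)+\alpha+\beta\ge0.\tag{12}$$

Expanding the communication terms into entropies gives

$$\begin{aligned}
\rho_1+\rho_2-\rho&=I(X_1;X_2)-I(Y_1;Y_2)+\Gamma,\\
\rho_1'+\rho_2'-\rho'&=I(X_1;X_2)-I(Z_1;Z_2)+\Gamma,
\end{aligned}$$

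where

$$\Gamma=I(X_1;Z_2|T)+I(X_2;Y_1|T)-I(X_1;X_2|T)-I(Y_1;Z_2|T).$$

In view of (12), it remains to show that $\Gamma\le\alpha+\beta$. This follows from the identity

$$\alpha+\beta-\Gamma=I(X_1;X_2|Y_1,Z_2,T)+I(Y_1;Z_2|X_1,X_2,T).$$

To verify it, note that with every entropy conditioned on $T$, both sides equal

$$H(X_1Y_1Z_2)+H(X_2Y_1Z_2)+H(X_1X_2Y_1)+H(X_1X_2Z_2)-2H(X_1X_2Y_1Z_2)-H(X_1X_2)-H(Y_1Z_2).\quad∎$$

## Appendix B: Proof of Lemma 3

Let $c=2+\log(1/p)$, and assume $0<D(\nu_1\|\nu_0)<\infty$. Define $\theta\in(0,\pi/2)$ by $\cos\theta=\sum\sqrt{\nu_0\nu_1}$. By Jensen's inequality,

$$D(\nu_1\|\nu_0)\ge-2\log\cos\theta\ge\theta^2.$$

The curve

$$\phi_t=\frac{\sin(\theta-t)\sqrt{\nu_0}+\sin(t)\sqrt{\nu_1}}{\sin\theta},\qquad0\le t\le\theta,$$

has unit norm and unit speed. So $q_t=\phi_t^2$ is a probability law, and its support is constant for $0<t<\theta$. With $\imath=\log[q_t(a|s)/\pi(a|s)]$,

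$$\Big|\frac d{dt}J(q_t)\Big|=\Big|\sum2\phi_t\dot\phi_t\,\imath\Big|\le2\sqrt{\mathbb E_{q_t}\imath^2}.$$

For real $u$ we have $u^2\le(2+u^+)(u-1+e^{-u})$. For $u\le0$ this follows from Taylor's theorem. For $u\ge0$ it reads $u-2+(2+u)e^{-u}\ge0$, and the left side vanishes at $0$ and is nondecreasing.

Since $\imath\le\log(1/p)$ and $\mathbb Ee^{-\imath}\le1$, we get $\mathbb E\imath^2\le cJ(q_t)$. Hence $\sqrt{J(q_t)+\varepsilon}$ is $\sqrt c$-Lipschitz in $t$ for every $\varepsilon>0$. It is continuous at the endpoints, and letting $\varepsilon\downarrow0$ proves the lemma. ∎

## Appendix C: Proof of Theorem 2

We use three standard inequalities. In them, $\mathbf N$ and $\mathbf N'$ are independent standard Gaussian vectors.

- *Reverse hypercontractivity* [19]. For $\varphi\ge0$ and $0<\lambda<1$,
$$\tfrac1\lambda\log\mathbb E\varphi(\mathbf N)^\lambda\le\mathbb E\log\mathbb E\big[\varphi(\sqrt{1-\lambda}\,\mathbf N+\sqrt\lambda\,\mathbf N')\,\big|\,\mathbf N\big].$$
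- *Transportation* [20]. A law $\nu$ can be coupled with $\mathcal N(\mathbf m,\mathbf I)$ so that the mean squared distance is at most $2D(\nu\|\mathcal N(\mathbf m,\mathbf I))$.
- *Conditional entropy power* [21]. If the standard Gaussian scalar $N$ is independent of $(X,T)$, then $e^{2h(\sqrt\alpha X+N|T)}\ge\alpha e^{2h(X|T)}+2\pi e$.

Take the test law of Lemma 1 and write $T=(U,V)$. We use $f$ only as an upper bound, so by continuity we may assume $f>0$. Put $x=\sqrt{\ell f}$. If $7x\ge\ell$, then (7) is trivial. So assume $\lambda:=\sqrt{f/\ell}<1/7$.

**Step 1: restoring Gaussian channels.** Keep the law $Q_{T\mathbf X}$ and, with fresh noise, define

$$Y_i^+=\sqrt{a_i}X_i+\sqrt{1-\lambda}\,N_i,\qquad Z_i^-=\sqrt{b_i}X_i+\sqrt{1+\lambda}\,N_i'.$$

We claim that

$$I(V;\mathbf Y|U)\le I(V;\mathbf Y^+|U)+D_Y/\lambda,\qquad I(V;\mathbf Z^-|U)\le I(V;\mathbf Z|U)+D_Z/\lambda.\tag{13}$$

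Let $\tau_u$ be the law of $\mathbf Y^+$ given $U=u$. For $t=(u,v)$, let $\varphi_t$ be the density of $Q_{\mathbf Y|T=t}$ with respect to $\tau_u*\mathcal N(0,\lambda\mathbf I)$. Put $\tilde\varphi_t(\mathbf y)=\mathbb E\varphi_t(\mathbf y+\sqrt\lambda\,\mathbf N')$, so that $\int\tilde\varphi_t\,d\tau_u=1$. Then

$$I(V;\mathbf Y|U)\le\mathbb E\log\varphi_T(\mathbf Y)\le\frac{D_Y}\lambda+\mathbb E\log\tilde\varphi_T(\mathbf Y^+)\le\frac{D_Y}\lambda+I(V;\mathbf Y^+|U).$$

The first inequality holds because the reference measure depends only on $u$. For the second, condition on $(\mathbf X,T)$, apply $\mathbb E_Q\psi\le D(Q\|P)+\log\mathbb E_Pe^\psi$ with $\psi=\lambda\log\varphi_t$, and then use reverse hypercontractivity. The third is the same variational inequality with reference $\tau_u$. This proves the first claim in (13). With $U$ moved into $V$, it also gives $I(T;\mathbf Y)\le I(T;\mathbf Y^+)+D_Y/\lambda$.

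For the second claim, given $(\mathbf X,T)$, couple $\mathbf Z$ with $\mathbf Z^0\sim P_{\mathbf Z|\mathbf X}$ so that $\mathbb E\|\mathbf Z-\mathbf Z^0\|^2\le2D_Z$. Realize $\mathbf Z^-$ as $\mathbf Z^0$ plus independent $\mathcal N(0,\lambda\mathbf I)$ noise. Compare the law of $(\mathbf Z,\mathbf Z^-)$ given $T=(u,v)$ with the law that draws $\mathbf z$ from $Q_{\mathbf Z|U=u}$ and then $\mathbf z^-$ from $\mathcal N(\mathbf z,\lambda\mathbf I)$. By the chain rule and convexity, the average divergence is at most

$$I(V;\mathbf Z|U)+\frac{\mathbb E\|\mathbf Z-\mathbf Z^0\|^2}{2\lambda}.$$

By data processing it is at least $I(V;\mathbf Z^-|U)$. This proves (13).

Now set $a_i'=a_i/(1-\lambda)$, $b_i'=\min\{a_i',b_i/(1+\lambda)\}$ and $\alpha_i=a_i'-b_i'$. Let $\tilde Z_i$ and $S_i$ be observations of $\sqrt{b_i'}X_i$ and $\sqrt{\alpha_i}X_i$ in fresh independent unit Gaussian noise. As a channel from $X_i$, the pair $\tilde Y_i=(\tilde Z_i,S_i)$ is equivalent to $Y_i^+$, and $\tilde Z_i$ is a degraded version of $Z_i^-$. So Lemma 1 and (13) give

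$$k\le I(T;\mathbf S|\tilde{\mathbf Z})+2f/\lambda,\qquad I(T;\mathbf X|\tilde{\mathbf Y})\le w+g+D_Y/\lambda.\tag{14}$$

**Step 2: allocating the rates.** Let $v_i=\mathbb EX_i^2$ and $d_i=\frac12(v_i-1-\log v_i)$. Then

$$D_X=D'+\sum_id_i,\qquad D'=D\big(Q_{\mathbf X}\|\mathcal N(0,\operatorname{diag}(v_i))\big).$$

All differential entropies below are finite, because $D_X<\infty$ and $T$ is finite. Put $T_i=(T,\tilde{\mathbf Z},S_1,\dots,S_{i-1})$, and define $A_i,B_i,r_i$ by

$$h(X_i|T_i,S_i)=\tfrac12\log\frac{2\pi e}{A_i},\qquad h(S_i|T_i)=\tfrac12\log(2\pi eB_i),\qquad r_i=\tfrac12\log\frac{A_i}{a_i'+1/v_i}.$$

A linear estimate of $X_i$ from $\tilde Y_i$ has mean squared error $1/(a_i'+1/v_i)$, so $r_i\ge0$.

Compare the posterior of $\mathbf X$ given $\tilde{\mathbf Y}$ with the posterior under the input $\mathcal N(0,\operatorname{diag}(v_i))$. Their average divergence is at most $D'$, and their cross entropy is $\sum_i\frac12\log\frac{2\pi e}{a_i'+1/v_i}$. Also $h(\mathbf X|\tilde{\mathbf Y},T)\le\sum_ih(X_i|T_i,S_i)$. Therefore

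$$\sum_ir_i\le I(T;\mathbf X|\tilde{\mathbf Y})+D'\le w+f/\lambda=w+x.\tag{15}$$

The chain rule gives $e^{2h(X_i|T_i)}=2\pi eB_i/A_i$. The entropy power inequality then yields $1/B_i\le1-\alpha_i/A_i$. Moreover, $h(S_i|\tilde Z_i)\le\frac12\log(2\pi e\gamma_i')$ with $\gamma_i'=(1+a_i'v_i)/(1+b_i'v_i)$. Since $\gamma_i'\alpha_i/A_i=(\gamma_i'-1)e^{-2r_i}$,

$$I(T;\mathbf S|\tilde{\mathbf Z})\le\sum_i\big[h(S_i|\tilde Z_i)-h(S_i|T_i)\big]\le\sum_i\big[G(\gamma_i',r_i)-r_i\big].\tag{16}$$

**Step 3: returning to the original parameters.** With $\theta=(1+\lambda)/(1-\lambda)$, we have $\gamma_i'\le\theta\max\{v_i,1\}\gamma_i$. For $t\ge1$ and $G=G(\gamma,r)$,

$$G(t\gamma,r)-G=\tfrac12\log\big(1+(t-1)(1-e^{-2G})\big)\le(t-1)\min\{G,\tfrac12\}.$$

Also $v_i-1\le2\sqrt{d_i}+2d_i$, as follows from $1+2\sqrt d+2d\le e^{2\sqrt d}$. Writing $G_i=G(\gamma_i,r_i)$ and applying the display twice, we get

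$$G(\gamma_i',r_i)\le\theta\big(G_i+\sqrt{2d_iG_i}+d_i\big).$$

Let $\Sigma=\sum_iG_i=\sum_i(R_i(r_i)+r_i)$. By (14), (16) and Cauchy–Schwarz,

$$k-\sum_iR_i(r_i)\le2x+(\theta-1)\Sigma+\theta\big(\sqrt{2f\Sigma}+f\big).$$

If the left side is positive, then (15) gives $\Sigma\le\ell+x\le8\ell/7$. Using $\theta\le4/3$, $\theta-1\le7\lambda/3$ and $f\le x/7$, the right side is at most

$$\Big(2+\frac83+\frac43\Big(\frac4{\sqrt7}+\frac17\Big)\Big)x<7x.$$

Together with (15), this proves (7). ∎

## Appendix D: Proof of Theorem 5

When $Z$ is constant, Theorem 3 gives $E=E^*$, and $U$ may be taken constant. Then $\Delta=D(Q_{XY}\|P_{XY})+I(V;Y|X)$. Using $I(V;Y|X)-I(V;Y)=I(X;Y|V)-I(X;Y)$, we obtain

$$E(s,0)=\min_Q\big[D(Q_{XY}\|P_{XY})-I(X;Y)+I(X;Y|V)+\max\{s,I(V;X),I(V;Y)\}\big].\tag{17}$$

This expression is symmetric in $X$ and $Y$, and by (11) it is convex and nondecreasing in $s$. Hence $E_{\rm split}(R,0)=2E_1(R/2,0)$.

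The first factor is uniform on four pairs, so for its test laws

$$D(Q_{XY}\|P_{XY})-I(X;Y)=\log4-H(X)-H(Y)\ge-\log\tfrac32.$$

Equality holds only for the law $Q^*$ of a uniform bit erased with probability $1/3$.

For the product source, take $Q^*$ on the first factor, its transpose on the second, and $V=(X_1,Y_2)$. Then $I(\mathbf X;\mathbf Y|V)=0$ and $I(V;\mathbf X)=I(V;\mathbf Y)=\frac53\log2=R$. So (17) gives $E(R,0)\le R-2\log\frac32$.

For the first factor, put $s=R/2=\frac56\log2$. By (17), $E_1(s,0)\ge s-\log\frac32$. Equality would require $Q_{XY}=Q^*$, the chain $X-V-Y$, and $I(V;X),I(V;Y)\le s$. Suppose all of these hold.

Let $t$ be the probability of those values of $V$ that do not determine $X$. Since $H(X|V)\le t\log2$, we have $t\ge1/6$. On those values, conditional independence forces $Y$ to be an erasure. On each remaining value of $V$, $Y$ takes at most two values, and the average erasure probability there is $(1/3-t)/(1-t)\le1/5$. With $h_2$ the binary entropy function,

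$$I(V;Y)\ge\log3-\tfrac56h_2(\tfrac15)>0.68>s,$$

a contradiction. The minimum in (17) is attained, so $E_1(s,0)>s-\log\frac32$, as required.

Finally, mix each factor with weight $\varepsilon$ of the uniform law on its six pairs. The upper bound obtained from the same test law is continuous in $\varepsilon$. The value $E_1(s,0)$ is lower semicontinuous in $\varepsilon$, being the minimum of a jointly lower semicontinuous function over a compact set. So the gap persists for small $\varepsilon>0$. It then persists for small $r>0$, because (8) is $1$-Lipschitz in $r$. ∎

## Appendix E: Review of Random Hashing

The following is an entropy form of privacy amplification [22].

**Lemma 7.** *Let $(A^n,B^n)$ be i.i.d. on finite alphabets, and let $C$ be a function of $A^n$ with at most $e^{n\gamma+O(1)}$ values. Let $\psi$ be an independent uniformly random function into a set of size $N=e^{nt+O(1)}$. If $t+\gamma\le H(A|B)$, then*

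$$\mathbb E_\psi H(\psi(A^n)|B^n,C)\ge nt-o(n),$$

*uniformly in $C$.*

*Proof.* For each $a$, the average over $\psi$ of $\mathbb P[\psi(A^n)=\psi(a)\,|\,B^n,C]$ is at most $P(a|B^n,C)+1/N$. By Jensen's inequality, the entropy in question is at least $\mathbb E\min\{\imath,\log N\}-\log2$, where

$$\imath=-\log P(A^n|B^n,C)=-\log P(A^n|B^n)+\log P(C|B^n).$$

The first term on the right is $nH(A|B)+o(n)$ in $L^1$. For the second, $\mathbb P[-\log P(C|B^n)>\log|\mathcal C|+y]\le e^{-y}$. Hence $\mathbb E(nt-\imath)^+=o(n)$. ∎

## References

[1] I. Csiszár and P. Narayan, "Common randomness and secret key generation with a helper," *IEEE Trans. Inf. Theory*, 2000.

[2] J. Liu, P. Cuff and S. Verdú, "Key capacity for product sources with application to stationary Gaussian processes," arXiv:1409.5844.

[3] S. Watanabe and Y. Oohama, "Secret key agreement from correlated Gaussian sources by rate limited public communication," arXiv:1001.3705.

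[4] M. Hayashi, H. Tyagi and S. Watanabe, "Secret key agreement: General capacity and second-order asymptotics," arXiv:1411.0735.

[5] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," arXiv:1805.04625.

[6] J. Liu, T. A. Courtade, P. Cuff and S. Verdú, "Smoothing Brascamp-Lieb inequalities and strong converses for common randomness generation," arXiv:1602.02216.

[7] J. Liu, P. Cuff and S. Verdú, "Secret key generation with one communicator and a one-shot converse via hypercontractivity," *Proc. IEEE ISIT*, 2015.

[8] V. Guruswami and J. Radhakrishnan, "Tight bounds for communication-assisted agreement distillation," *Proc. Computational Complexity Conference*, 2016.

[9] S. Beigi and M. Tomamichel, "Strong converses for quantum channel capacities from blowing-up lemmata," arXiv:2609.11771.

[10] H.-C. Cheng, C. Hirche and M. Tomamichel, "The exact strong converse exponent for private communication over quantum channels," arXiv:2609.38144.

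[11] D. Takeuchi and S. Watanabe, "Tight exponential strong converse for source coding problem with encoded side information," arXiv:2209.10275.

[12] S. Watanabe, "Tight exponential strong converses for lossy source coding with side-information and distributed function computation," arXiv:2504.16380.

[13] W. Gu and M. Effros, "A strong converse for a collection of network source coding problems," *Proc. IEEE ISIT*, 2009.

[14] Y. Oohama, "Exponential strong converse for source coding with side information at the decoder," *Entropy*, 2018.

[15] M. L. Liu, F. Kanitschar, A. Arqand and E. Y.-Z. Tan, "Lipschitz continuity of quantum-classical conditional entropies with respect to angular distance and related properties," arXiv:2210.04874.

[16] J. Liu, R. van Handel and S. Verdú, "Second-order converses via reverse hypercontractivity," *Math. Stat. Learn.*, vol. 2.

[17] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016.

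[18] M. H. Yassaee, M. R. Aref and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, 2014.

[19] C. Borell, "Positivity improving operators and hypercontractivity," *Math. Z.*, 1982.

[20] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, 1996.

[21] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011, Ch. 2.

[22] C. H. Bennett, G. Brassard, C. Crépeau and U. M. Maurer, "Generalized privacy amplification," *IEEE Trans. Inf. Theory*, 1995.
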